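\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A short proof of a pinching theorem]{A Short Proof of a Pinching Theorem for Minimal Submanifolds in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Lei's pinching theorem for closed minimal
  submanifolds of arbitrary codimension in the unit sphere, with a larger
  pinching constant. It uses only Simons' formula, one integration by parts for
  the Ricci tensor, and elementary inequalities.
\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$ be a closed minimal submanifold of the unit sphere
$\mathbb{S}^{n+p}$, and write $S$ for the squared norm of its second
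fundamental form $h$. By the work of Simons \cite{Simons} and
Chern--do Carmo--Kobayashi \cite{CdK}, $M$ is totally geodesic if
$S<\frac{n}{2-1/p}$ everywhere. Li--Li \cite{LL} and Chen--Xu \cite{CX} obtained
the bound $\frac{2n}{3}$, which is independent of $p$ and is attained by the
Veronese surface when $n=2$. A related problem, Chern's conjecture \cite{CdK},
asks whether the constant values of $S$ form a discrete set. For hypersurfaces,
Peng--Terng \cite{PT} found a gap above $S=n$, and Chang \cite{Chang} settled the
case $n=3$.

In higher codimension, the constant $\frac{2n}{3}$ has recently been improved for
every $n\geqslant3$. Lei \cite{Lei} showed that $M$ is totally geodesic if
\begin{equation}\label{Leibound}
  S\leqslant \frac{2n}{3}+\frac{n}{500}-\frac{1}{180}.
\end{equation}
That proof combines a Peng--Terng-type formula for $\Delta|\nabla h|^2$ with the
DDVV inequality \cite{GT,Lu} and a study of near equality in the Li--Li matrix
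inequality. Building on Lei's estimate for $\nabla^2h$, Xu--Zhao \cite{XZ} reached
$\frac{2n}{3}+\frac{n-2}{182}$. Li--Zhao \cite{LZ} reached
$\frac{2n}{3}+\frac{31-9\sqrt6}{75}(n-2)$ by means of an integral identity for the
normal curvature, the DDVV inequality, and a matrix inequality of degree six.
Finally, Ge--Jia--Li \cite{GJL} proved the sharp result that $S<n$ suffices. They
combine seven divergence identities with sum-of-squares certificates, found by
semidefinite programming and verified in exact arithmetic.

The aim of this paper is an elementary proof of Lei's pinching theorem. Let
$\mathring T=\frac{\tr\Ric}{n}g-\Ric$ be the negative of the trace-free Ricci
tensor, and put
\[ c_n=\frac{3n(n+2)}{4n+10}=\frac{2n}{3}+\frac{n(n-2)}{6(2n+5)} . \]
We first prove an integral inequality.

\begin{theorem}\label{integral}
  Every closed minimal submanifold $M^n$ of $\mathbb{S}^{n+p}$, $n\geqslant2$,
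  satisfies
  \[ \int_M\left[\frac{n}{c_n}(S-c_n)S^2
     +\frac83\Big(S-\frac{3n}{4}\Big)|\mathring T|^2\right]\geqslant0 . \]
\end{theorem}

The pinching theorem follows at once.

\begin{theorem}\label{pinching}
  Let $M^n$, $n\geqslant 2$, be a closed minimal submanifold of
  $\mathbb{S}^{n+p}$. If $S<c_n$ everywhere, then $M$ is totally geodesic. In
  particular, this conclusion holds if $n\geqslant3$ and $S$ satisfies
  \eqref{Leibound}.
\end{theorem}

The constant $c_n$ is sharp for $n=2$. For $n\geqslant3$ it is larger than the
constants of \cite{Lei,XZ} and smaller than those of \cite{LZ,GJL}. The two
integral inequalities that lead to \eqref{Leibound} in \cite{Lei} are neither used
nor reproved here. We also do not need the Li--Li inequality, the DDVV inequality,
or any estimate for $\nabla^2h$.

The idea is as follows. A nonzero second fundamental form that gives equality in
the Li--Li inequality is supported on a $2$-plane, so for $n\geqslant3$ it is far
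from Einstein. We therefore bound the quartic term in Simons' formula by
$\frac{n}{c_n}S^2$ plus a multiple of $|\mathring T|^2$. We then absorb the latter
term by commuting derivatives of the Ricci tensor.

The commutation formula we use is classical; see Berger--Ebin \cite{BE}.
Combining a first-order integral identity with Simons' formula multiplied by $S$
is the strategy of Li--Zhao \cite{LZ}, who work with the normal curvature. The
vector field $X$ in Section \ref{upper} belongs to the family considered in
\cite[Section 2]{GJL}, where it would be written $Y_2-Y_5$. Our contribution is
the observation that this one field suffices, and that all the resulting terms
can be estimated by hand.

\section{Preliminaries}

Let $\{e_i\}_{1\leqslant i\leqslant n}$ and
$\{\nu_\alpha\}_{1\leqslant\alpha\leqslant p}$ be local orthonormal tangent and
normal frames. We use the normal vectors $h_{ij}=h(e_i,e_j)$ and
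$h_{ijk}=(\nabla_{e_k}h)(e_i,e_j)$, and the symmetric matrices
$A_\alpha=(h^\alpha_{ij})$, where $h^\alpha_{ij}=\langle h_{ij},\nu_\alpha\rangle$.
The squared norm of a tensor is the sum of the squares of all its components. A
sum without a stated range runs over all indices.

The Codazzi equation says that $h_{ijk}$ is totally symmetric. Minimality gives
$\sum_ih_{ii}=0$ and $\sum_ih_{iik}=0$. The Gauss equation is
\begin{equation}\label{Gauss}
  R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}
  +\langle h_{ik},h_{jl}\rangle-\langle h_{il},h_{jk}\rangle .
\end{equation}
With $\sigma_{\alpha\beta}=\langle A_\alpha,A_\beta\rangle$, Simons' formula
\cite{Simons,CdK} reads
\[ \frac12\Delta S=|\nabla h|^2+nS-Q,\qquad
   Q=\sum_{\alpha,\beta}|[A_\alpha,A_\beta]|^2+|\sigma|^2 . \]
Multiplying it by $S$ and integrating by parts, we find
\begin{equation}\label{Simons}
  \int_M\Big(\frac12|\nabla S|^2+S|\nabla h|^2\Big)=\int_M S(Q-nS).
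\end{equation}

Let $T=\sum_\alpha A_\alpha^2$, that is, $T_{ij}=\sum_l\langle h_{il},h_{jl}\rangle$.
By \eqref{Gauss}, $T=(n-1)g-\Ric$. Hence
\[ \mathring T=T-\frac Sn g,\qquad |T|^2=|\mathring T|^2+\frac{S^2}{n}. \]
The first and second covariant derivatives of $T_{ij}$ are denoted by $T_{ijk}$ and
$T_{ijkl}$. They satisfy the Ricci identity
\begin{equation}\label{Ricci}
  T_{ijkl}-T_{ijlk}=\sum_m(T_{mj}R_{mikl}+T_{im}R_{mjkl}).
\end{equation}
We shall compare two bounds for the smooth function
\[ \Theta=2\sum_{i,j,k}T_{ik}(T_{ijkj}-T_{ijjk}). \]
At any given point, take a frame in which $T_{ij}=t_i\delta_{ij}$. Then
\eqref{Ricci} gives
\begin{equation}\label{Theta}
  \Theta=2\sum_{i,j}R_{ijij}(t_i^2-t_it_j)=\sum_{i,j}R_{ijij}(t_i-t_j)^2 .
\end{equation}

\section{An upper bound for the integral of $\Theta$}\label{upper}

\begin{lemma}\label{upperlemma}
  If $M$ is closed and minimal, then
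  \[ \int_M\Theta\leqslant\int_MS(Q-nS). \]
\end{lemma}

\begin{proof}
  The vector field $X_j=\sum_{i,k}(T_{ik}T_{ijk}-T_{ij}T_{ikk})$ has divergence
  \begin{equation}\label{divX}
    \Div X=\frac12\Theta+\sum_{i,j,k}T_{ijk}T_{ikj}-\sum_i\Big(\sum_jT_{ijj}\Big)^2 .
  \end{equation}
  Put $u_{ijk}=\sum_l\langle h_{il},h_{jkl}\rangle$. This tensor is symmetric and
  trace-free in $j,k$, and $T_{ijk}=u_{ijk}+u_{jik}$. Hence
  \begin{equation}\label{divT}
    \sum_jT_{ijj}=\sum_{j,l}\langle h_{jl},h_{ijl}\rangle=\frac12\nabla_iS .
  \end{equation}
  By the symmetry in the last two indices, the three sums
  $\sum u_{ijk}u_{jik}$, $\sum u_{ijk}u_{kij}$ and $\sum u_{jik}u_{kij}$ have a
  common value $v$. Therefore
  \begin{align*}
    2\sum T_{ijk}T_{ikj}
    &=2\sum(u_{ijk}+u_{jik})(u_{ijk}+u_{kij})=2|u|^2+6v\\
    &=\sum(u_{ijk}+u_{jik}+u_{kij})^2-|u|^2\geqslant-S|\nabla h|^2,
  \end{align*}
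  since $|u|^2\leqslant S|\nabla h|^2$ by the Cauchy--Schwarz inequality.
  Inserting this and \eqref{divT} in \eqref{divX}, we get
  \[ \Theta\leqslant2\Div X+\frac12|\nabla S|^2+S|\nabla h|^2 . \]
  Now integrate and apply \eqref{Simons}.
\end{proof}

\section{An estimate for $Q$}

We bound $Q$ twice, with $|\sigma|^2$ entering with opposite signs. The first bound
goes back to \cite{CdK}. The second amounts to the nonnegativity of the variance of
$|h(e,e)|^2$ over unit vectors $e$. Averages of this kind were used in pinching
problems by Montiel--Ros--Urbano \cite{MRU}.

\begin{lemma}\label{Qlemma}
  At each point of a minimal submanifold,
  \[ Q\leqslant\frac{n}{c_n}S^2+\frac23|\mathring T|^2 . \]
\end{lemma}

\begin{proof}
  Take a normal frame in which $\sigma$ is diagonal. For fixed $\alpha$, a tangent
  frame in which $A_\alpha=\operatorname{diag}(\lambda_1,\ldots,\lambda_n)$ shows that
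  \[ |[A_\alpha,A_\beta]|^2=\sum_{i,j}(\lambda_i-\lambda_j)^2(h^\beta_{ij})^2
     \leqslant2\sigma_{\alpha\alpha}\sigma_{\beta\beta}. \]
  Summing over $\alpha\neq\beta$ and using $\tr\sigma=S$, we obtain
  \begin{equation}\label{Q1}
    Q\leqslant2S^2-|\sigma|^2 .
  \end{equation}

  Next, let $\tau=\sum_{\alpha,\beta}\tr(A_\alpha A_\beta A_\alpha A_\beta)$.
  Expanding the commutators gives $Q=2|T|^2+|\sigma|^2-2\tau$. Consider the totally
  symmetric tensors
  \begin{align*}
    \Phi_{ijkl}&=\langle h_{ij},h_{kl}\rangle+\langle h_{ik},h_{jl}\rangle
       +\langle h_{il},h_{jk}\rangle,\\
    G_{ijkl}&=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}.
  \end{align*}
  We have $\sum\langle h_{ij},h_{kl}\rangle^2=|\sigma|^2$ and
  $\sum\langle h_{ij},h_{kl}\rangle\langle h_{il},h_{jk}\rangle=\tau$. Together with
  $\sum_ih_{ii}=0$, this gives
  \[ |\Phi|^2=3|\sigma|^2+6\tau,\qquad \langle\Phi,G\rangle=6S,\qquad
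     |G|^2=3n(n+2). \]
  By the Cauchy--Schwarz inequality, $|\sigma|^2+2\tau\geqslant\frac{4S^2}{n(n+2)}$.
  Thus
  \begin{equation}\label{Q2}
    Q\leqslant2|T|^2+2|\sigma|^2-\frac{4S^2}{n(n+2)}
     =2|\mathring T|^2+2|\sigma|^2+\frac{2S^2}{n+2}.
  \end{equation}
  Adding twice \eqref{Q1} to \eqref{Q2} yields
  $3Q\leqslant\frac{4n+10}{n+2}S^2+2|\mathring T|^2$, as claimed.
\end{proof}

\section{A lower bound for $\Theta$}

\begin{lemma}\label{lowerlemma}
  At each point of a minimal submanifold,
  \[ \Theta\geqslant2(n-S)|\mathring T|^2 . \]
\end{lemma}

\begin{proof}
  Use the frame of \eqref{Theta} and put $\mu_i=t_i-S/n$, so that $\sum_i\mu_i=0$
  and $\sum_i\mu_i^2=|\mathring T|^2$. By \eqref{Gauss} and $\sum_ih_{ii}=0$,
  \begin{align*}
    \Theta&=\sum_{i,j}\big(1+\langle h_{ii},h_{jj}\rangle-|h_{ij}|^2\big)(\mu_i-\mu_j)^2\\
    &=2n|\mathring T|^2-2\Big|\sum_i\mu_ih_{ii}\Big|^2
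      -\sum_{i\neq j}|h_{ij}|^2(\mu_i-\mu_j)^2\\
    &\geqslant2|\mathring T|^2\Big(n-\sum_i|h_{ii}|^2-\sum_{i\neq j}|h_{ij}|^2\Big)
     =2(n-S)|\mathring T|^2 .
  \end{align*}
  In the last line we used the Cauchy--Schwarz inequality and
  $(\mu_i-\mu_j)^2\leqslant2|\mathring T|^2$.
\end{proof}

\section{The pinching theorem}

\begin{proof}[Proof of Theorem \ref{integral}]
  Lemmas \ref{lowerlemma}, \ref{upperlemma} and \ref{Qlemma}, in this order, give
  \begin{align*}
    \int_M2(n-S)|\mathring T|^2&\leqslant\int_M\Theta\leqslant\int_MS(Q-nS)\\
    &\leqslant\int_M\Big[\frac{n}{c_n}(S-c_n)S^2+\frac23S|\mathring T|^2\Big].
  \end{align*}
  Moving the first integral to the right proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinching}]
  Suppose that $S<c_n$ everywhere. Since $c_n<\frac{3n}{4}$, both terms of the
  integrand in Theorem \ref{integral} are nonpositive, and the first is negative
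  wherever $S>0$. Hence $S\equiv0$.

  If $n\geqslant3$, then $\frac{n-2}{2n+5}\geqslant\frac1{11}$, and so
  \[ c_n\geqslant\frac{2n}{3}+\frac{n}{66}>\frac{2n}{3}+\frac{n}{500}-\frac1{180}. \]
  Thus \eqref{Leibound} implies $S<c_n$.
\end{proof}

\end{document}
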